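\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{conventions}{Conventions}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Ramanujan-like formulas from the residue theorem]
{Ramanujan-like formulas for all meromorphic cusp forms, from the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Kane used polar harmonic Maass forms to prove that every meromorphic
cusp form $f$ of negative weight, and every product $E_2^nf$ of negative weight, has a
Fourier expansion like the one Hardy and Ramanujan found for $1/E_6$. We give a
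short proof, based on one application of the residue theorem in weight~$2$. It treats all
pole orders and all powers of $E_2$ at once. A change of variable then gives the constants of
the expansion in closed form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Let $\Gamma=\mathrm{SL}_2(\Z)$ and $e(z)=e^{2\pi iz}$. For $z,\tau$ in the upper
half-plane $\HH$ we write $y=\im z$ and $v=\im\tau$. Let $\omega_\tau$ be the order of the
stabilizer of $\tau$ in $\mathrm{PSL}_2(\Z)$. The symbol $\sum_\gamma$ denotes a sum over
\[
\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in
\left\langle\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\right\rangle
\backslash\Gamma ,
\]
so there is one term for each coprime pair $(c,d)\in\Z^2$, both signs included.

A \emph{meromorphic cusp form} of weight $2-2k<0$, with $k\in\Z$, is a meromorphic modular
form on $\Gamma$ that is bounded as $y\to\infty$ (equivalently, $y^{1-k}f(z)\to0$).
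It has finitely many poles modulo $\Gamma$.

The Ramanujan-like sums are
\begin{equation}\label{S}
S_{K,j}(\tau,m)=\sum_\gamma\left(\frac{|c\tau+d|^2}{v}\right)^{j}
\frac{e(-m\gamma\tau)}{(c\tau+d)^{K}}
\qquad(j,m\ge0,\quad K\ge 2j+4\text{ even}).
\end{equation}
They converge absolutely. As functions of $m$ they are $O(e^{2\pi mY_\tau})$, where
$Y_\tau=\max_\gamma\im\gamma\tau$.

Now let $\tau\in\{i,\rho\}$, where $\rho=e^{2\pi i/3}$. Then $Y_\tau=v$, and for $y>v$ we put
\[
F_{K,j,r}(\tau,z)=v^{-j}\sum_{m\ge0}\ \sideset{}{^*}\sum_{\bb\subseteq\Z[\tau]}
\frac{C_K(\bb,m)}{N(\bb)^{K/2-j}}\,(4\pi m)^r\,e^{2\pi mv/N(\bb)}\,e(mz).
\]
Here $\bb=(c\tau+d)$, with $\gcd(c,d)=1$, runs over the primitive ideals, and
$N(\bb)=|c\tau+d|^2$. We set $C_K=0$ unless $2\omega_\tau\mid K$, in which case
\[
C_K(\bb,m)=\cos\bigl(2\pi m\re\gamma\tau+K\arg(c\tau+d)\bigr).
\]
Since $N(\bb)\re\gamma\tau=ac+bd+(ad+bc)\re\tau$, this equals
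\begin{align*}
&\cos\Bigl(\frac{2\pi m}{N(\bb)}(ac+bd)+K\arctan\frac cd\Bigr)&&\text{for }\tau=i,\\
&\cos\Bigl(\frac{\pi m}{N(\bb)}(ad+bc-2ac-2bd)-K\arctan\frac{c\sqrt3}{2d-c}\Bigr)
&&\text{for }\tau=\rho,
\end{align*}
which are the expressions in \cite{BK}.

The last part of the theorem mentions Petersson's series and the raising operators,
\[
H_{2k}(\zeta,z)=\sum_\gamma\frac{(c\zeta+d)^{-2k}}{1-e(z-\gamma\zeta)},\qquad
R_K=2i\frac{\partial}{\partial\zeta}+\frac K{\im\zeta},\qquad
R_K^p=R_{K+2p-2}\circ\dots\circ R_K .
\]
The series $H_{2k}$ is meromorphic on $\HH\times\HH$, because locally all but finitely many
of its denominators are uniformly bounded away from $0$. We write $R^p_{2k}H_{2k}(\tau,z)$
for the value of $R^p_{2k}H_{2k}$ at $\zeta=\tau$.

\subsection{The theorem}

\begin{theorem}[Bringmann--Kane \cite{BK}]\label{A}
Let $f$ be a meromorphic cusp form of weight $2-2k$, and let $n\ge0$ be an integer with
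$2-2k+2n<0$. Put $\kappa=2k-2n$, so that $\kappa\ge4$. Let $P$ be a set of representatives
for the poles of $f$ modulo $\Gamma$, and write
\[
E_2(z)^nf(z)=\sum_{m\ge0}a(m)e(mz)\qquad(y>Y_\tau\text{ for all }\tau\in P).
\]
\begin{enumerate}
\item[(a)] There are constants $A_{\tau,j,r}$, almost all zero, such that for all $m\ge0$
\begin{equation}\label{main}
a(m)=\sum_{\tau\in P}\ \sum_{j,r\ge0}A_{\tau,j,r}\,(4\pi m)^r\,S_{\kappa+2j+2r,\,j}(\tau,m).
\end{equation}

\item[(b)] If $P\subseteq\{i,\rho\}$ and $y>\im\tau$ for all $\tau\in P$, then
\[
E_2(z)^nf(z)=\sum_{\tau\in P}2\omega_\tau\sum_{j,r\ge0}A_{\tau,j,r}\,
F_{\kappa+2j+2r,\,j,\,r}(\tau,z).
\]

\item[(c)] If $f$ is a finite sum $\sum_{\tau,p}a_{\tau,p}R_{2k}^pH_{2k}(\tau,z)$, then the
$m$th Fourier coefficient of $f$ is
\[
\sum_{\tau,p}a_{\tau,p}\sum_{j=0}^p\frac{(2k+p-1)!}{(2k+p-1-j)!}\binom pj
(4\pi m)^{p-j}S_{2k+2p,\,j}(\tau,m).
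\]
If only one point $\tau$ occurs and $\tau\in\{i,\rho\}$, then for $y>v$
\[
f(z)=2\omega_\tau\sum_{p}a_{\tau,p}\sum_{j=0}^p\frac{(2k+p-1)!}{(2k+p-1-j)!}\binom pj
F_{2k+2p,\,j,\,p-j}(\tau,z).
\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{BK}, Theorem 1.1, consists of (b) for $n=0$ and the last formula
in (c). Their Theorem 1.2 is (b) for general $n$. Their versions for arbitrary poles,
Theorems 4.1 and 5.1, are the first formula in (c) and part (a).

\begin{conventions}
In \cite{BK} the letter $\rho$ denotes $e^{\pi i/3}$, which is our $\rho+1$. This gives the
same orbit, ring and function $H_{2k}$; their formula for $C_K$ is the one for generators of
norm $c^2-cd+d^2$, as here. We read the bound $K\ge2k$ printed in their Theorem 5.1 as
$K\ge2k-2n$. That is what their proof gives, and their own expansion of $E_2/E_6^4$ has a
term with $K=24$ while $2k=26$.
\end{conventions}

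\subsection{Previous work}
Hardy and Ramanujan \cite{HR} treated forms with one simple pole by contour integration.
Berndt and Bialek \cite{BB} and Berndt, Bialek and Yee \cite{BBY} extended their method to
prove further formulas of Ramanujan, including some with double poles. Petersson \cite{Pe}
expressed the coefficients of meromorphic forms of negative weight through derivatives of
Poincar\'e series. Building on this, Bringmann and Kane \cite{BK0} obtained (b) for poles of
order at most $3$ when $n=0$, and of order at most $2$ when $n>0$. The later papers
\cite{HN,WZ} derive asymptotic formulas from finitely many poles.

The only proof of the full theorem that I know is the one in \cite{BK}, which is also the one
surveyed in \cite{survey}. It completes $H_{2k}$ to a polar harmonic Maass form, shows that the
raised completions span a space of such forms, and then imports Fourier expansions from
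\cite{BK0}. For $n>0$ it adds an induction on $n$, based on an identity between almost
meromorphic modular forms.

\subsection{What is new}
The proof below needs no harmonic Maass forms, no spanning theorem, and no induction on $n$ or
on the order of the poles. It also needs no Farey dissection and no estimates along contours.
It rests on two observations.
\begin{itemize}
\item The whole function $E_2(z)^nf(z)e(-mz)$ can be averaged over $\Gamma$ in weight $2$.
The average is modular although $E_2$ is not, so the residue theorem applies to it.
\item With $\lambda=c\tau+d$, the identity $c/\lambda=(1-\bar\lambda/\lambda)/(2iv)$ puts each
residue in Ramanujan's form, whatever the order of the pole.
\end{itemize}
The proof also yields a closed formula for all the constants $A_{\tau,j,r}$
(Theorem~\ref{B}). In \cite{BK} these are found by recursions, one example at a time.

For $n=0$ our average is $f$ times a classical Poincar\'e series. Pairing forms of dual weights
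in this way is an old idea, which underlies Petersson's theory. Pribitkin and Williams
\cite{PW} used this duality for a short proof of Rademacher's partition formula.

\subsection{Prerequisites}
We use three textbook facts (see \cite[\S\S1.1, 1.2, 3.3]{DS}).
\begin{enumerate}
\item[(F1)] $E_2(\gamma z)=(cz+d)^2\bigl(E_2(z)+\frac{6c}{\pi i(cz+d)}\bigr)$.
\item[(F2)] For $\kappa\ge4$, the series $\sum_{\gamma,\,c\ne0}|cz+d|^{-\kappa}$ converges
locally uniformly on $\HH$ and tends uniformly to $0$ as $y\to\infty$.
\item[(F3)] If $G$ is modular of weight $2$ and meromorphic on $\HH$ and at $i\infty$, then the
constant term of its Fourier expansion at $i\infty$ is
$-2\pi i\sum_{\tau\in\Gamma\backslash\HH}\omega_\tau^{-1}\Res_{z=\tau}G$.
\end{enumerate}
Fact (F3) says that the residues of $G\,dz$ on the compact modular curve add up to zero.
Indeed, $dz=dq/(2\pi iq)$ at the cusp, where $q=e(z)$, and the quotient map has local degree
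$\omega_\tau$ at $\tau$. For part (c) we also use that raising commutes with the slash action
\cite[\S5.2]{Za}.

\section{Proof of Theorem \ref{A}}

\subsection*{Step 1: the coefficient is a sum of residues}
Fix $m\ge0$. Put
\[
g(z)=E_2(z)^nf(z)e(-mz),\qquad g_\gamma(z)=(cz+d)^{-2}g(\gamma z),\qquad
G=\sum_\gamma g_\gamma .
\]
The function $g$ has period $1$, so $g_\gamma$ depends only on $(c,d)$. By (F1) and the
modularity of $f$,
\begin{equation}\label{g}
g_\gamma(z)=f(z)\,(cz+d)^{-\kappa}
\Bigl(E_2(z)+\frac{6c}{\pi i(cz+d)}\Bigr)^{n}e(-m\gamma z).
\end{equation}
If $c\neq0$, then $|c/(cz+d)|\le1/y$ and $\im\gamma z\le1/y$. So on any half-plane
$y\ge\delta>0$ the last two factors of \eqref{g} are bounded, uniformly over all $\gamma$ with
$c\ne0$. By (F2), $G$ is $f$ times an absolutely and locally uniformly convergent series of
holomorphic functions. Hence $G$ is meromorphic on $\HH$, its poles are among those of $f$, and
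its residues can be taken term by term. It is modular of weight $2$, because right
multiplication by $\Gamma$ permutes the cosets.

The two terms with $c=0$ both equal $g$. As $f$ is bounded near $i\infty$, (F2) gives
$G=2g+o(1)$ as $y\to\infty$. Thus $G$ is meromorphic at $i\infty$ and has the same constant term
as $2g$, namely $2a(m)$. Now (F3) gives
\begin{equation}\label{res}
a(m)=-\pi i\sum_{\tau\in P}\frac1{\omega_\tau}\sum_\gamma\Res_{z=\tau}g_\gamma .
\end{equation}

\subsection*{Step 2: the shape of a residue, and part (a)}
Fix $\tau\in P$ and $\gamma$. Put
\[
\lambda=c\tau+d,\qquad \eps=\frac{\bar\lambda}{\lambda}=\frac{|\lambda|^2}{\lambda^2},\qquad
\mu=\frac m{\lambda^2},\qquad \xi=\frac{1-\eps}{2iv}.
\]
Since $\lambda-\bar\lambda=2icv$, we have $\xi=c/\lambda$. So for $z=\tau+t$,
\[
cz+d=\lambda(1+\xi t),\qquad \gamma z=\gamma\tau+\frac{t}{\lambda^2(1+\xi t)} .
\]
Substituting in \eqref{g} gives
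$\Res_{z=\tau}g_\gamma=\lambda^{-\kappa}e(-m\gamma\tau)\,Q_\tau(\eps,\mu)$, where
\begin{equation}\label{Q}
Q_\tau(\eps,\mu)=\Res_{t=0}\ f(\tau+t)\,(1+\xi t)^{-\kappa}
\Bigl(E_2(\tau+t)+\frac{6\xi}{\pi i(1+\xi t)}\Bigr)^{n}
e\Bigl(\frac{-\mu t}{1+\xi t}\Bigr).
\end{equation}
The last three factors are power series in $t$ whose coefficients are polynomials in $\xi$ and
$\mu$, and $f$ has a pole of finite order. Hence $Q_\tau$ is a polynomial,
\[
Q_\tau(\eps,\mu)=\sum_{j,r\ge0}q_{\tau,j,r}\,\eps^j(4\pi\mu)^r,
\]
whose coefficients do not depend on $\gamma$ or $m$. By the definition \eqref{S},
\[
\sum_\gamma\lambda^{-\kappa}e(-m\gamma\tau)\,\eps^j(4\pi\mu)^r
=v^j(4\pi m)^rS_{\kappa+2j+2r,\,j}(\tau,m),
\]
and this sum converges absolutely because $\kappa\ge4$. Therefore \eqref{res} is \eqref{main},
with
\begin{equation}\label{Aq}
A_{\tau,j,r}=-\frac{\pi i}{\omega_\tau}\,v^j\,q_{\tau,j,r}.
\end{equation}
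This proves (a).

\subsection*{Step 3: grouping by ideals, and part (b)}
Let $\tau\in\{i,\rho\}$. Part (b) follows from (a) once we show that
\begin{equation}\label{SF}
\sum_{m\ge0}(4\pi m)^rS_{K,j}(\tau,m)\,e(mz)=2\omega_\tau F_{K,j,r}(\tau,z)\qquad(y>v).
\end{equation}

The ring $\Z[\tau]$ is a principal ideal domain whose units are the $2\omega_\tau$th roots of
unity. The numbers $\lambda=c\tau+d$ in \eqref{S} are exactly the generators of its primitive
ideals. For a unit $u$, define $\sigma\in\Gamma$ by $\sigma\binom\tau1=u\binom\tau1$. Replacing
$\gamma$ by $\gamma\sigma$ leaves $\gamma\tau$ unchanged and replaces $\lambda$ by $u\lambda$, so
it multiplies the summand of \eqref{S} by $u^{-K}$. Hence the $2\omega_\tau$ summands belonging
to one ideal are equal if $2\omega_\tau\mid K$, and they cancel otherwise.

Changing the signs of $b$ and $c$ shows that
$\overline{S_{K,j}(\tau,m)}=S_{K,j}(-\bar\tau,m)$. Now $S_{K,j}$ has period $1$ in $\tau$, and
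$-\bar\tau\in\{\tau,\tau+1\}$. So $S_{K,j}(\tau,m)$ is real, and we may replace each summand by
its real part. When $2\omega_\tau\mid K$ and $\bb=(\lambda)$, this real part is
\[
v^{-j}N(\bb)^{j-K/2}\,e^{2\pi mv/N(\bb)}\,C_K(\bb,m).
\]
This proves \eqref{SF}, and hence (b).

\subsection*{Step 4: part (c)}
This is a direct differentiation. Put $D=2i\,\partial/\partial\zeta$ and $\eta=\im\zeta$, so that
$D(\eta)=1$. We recall the standard operator identity
\begin{equation}\label{R}
R_{K}^p=\eta^{1-K-p}\,D^p\,\eta^{K+p-1}
=\sum_{j=0}^p\frac{(K+p-1)!}{(K+p-1-j)!}\binom pj\,\eta^{-j}D^{p-j}.
\end{equation}
The first equality passes from $p$ to $p+1$ because
$R_{K+2p}\,\eta^{1-K-p}=\eta^{-K-p}(\eta D+p+1)$ and $(\eta D+p+1)D^p=D^{p+1}\eta$. The second
is Leibniz's rule.

Let $y>Y_\tau$. For $\zeta$ near $\tau$, the geometric series gives
\[
H_{2k}(\zeta,z)=\sum_{m\ge0}e(mz)\sum_\gamma(c\zeta+d)^{-2k}e(-m\gamma\zeta).
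\]
This double series of holomorphic functions of $\zeta$ converges absolutely and uniformly near
$\tau$, so we may apply $R_{2k}^p$ term by term. Raising commutes with the slash action,
$D\,e(-m\zeta)=4\pi m\,e(-m\zeta)$, and $1/\im\gamma\tau=|c\tau+d|^2/v$. So \eqref{R} gives
\begin{equation}\label{RH}
R_{2k}^pH_{2k}(\tau,z)=\sum_{m\ge0}e(mz)\sum_{j=0}^p\frac{(2k+p-1)!}{(2k+p-1-j)!}\binom pj
(4\pi m)^{p-j}S_{2k+2p,\,j}(\tau,m).
\end{equation}
The first claim of (c) follows by linearity, and the second then follows from \eqref{SF}.
This completes the proof of Theorem~\ref{A}. \qed

\section{The constants in closed form}

This section is not needed for Theorem~\ref{A}. We evaluate \eqref{Q} in the coordinate
$w=(z-\tau)/(z-\bar\tau)$ of Petersson's elliptic expansions \cite{Pe}. Define Laurent series
in $w$ by
\[
f_\tau(w)=(1-w)^{2k-2}f(z),\qquad
\mathcal E_\tau(w)=\frac{E_2(z)}{(1-w)^2}-\frac{3}{\pi v(1-w)},\qquad
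z=\tau+\frac{2ivw}{1-w}.
\]

\begin{theorem}\label{B}
In Theorem \ref{A} one may take
\[
A_{\tau,j,r}=\frac{2\pi v^{j+r+1}}{\omega_\tau\,r!}\sum_{s=0}^{\min(n,j)}
\binom ns\binom{\kappa+j+r-1}{j-s}\Bigl(\frac3{\pi v}\Bigr)^{s}
\Res_{w=0}\,w^{j+r-s}\,\mathcal E_\tau(w)^{n-s}f_\tau(w).
\]
Moreover, every meromorphic cusp form $f$ of weight $2-2k<0$ has a representation as in
Theorem~\ref{A}\,\textup{(c)}, namely
\[
f(z)=\sum_{\tau\in P}\sum_{p\ge0}a_{\tau,p}R^p_{2k}H_{2k}(\tau,z),\qquad
a_{\tau,p}=\frac{2\pi v^{p+1}}{\omega_\tau\,p!}\Res_{w=0}\,w^pf_\tau(w).
\]
\end{theorem}

The existence of such a representation is the meromorphic case of
\cite[Proposition 4.2]{BK}. There it is an ingredient of the proof of Theorem~\ref{A}; here it
is a consequence.

\begin{proof}
Substitute $t=2ivw/(1-w)$ in \eqref{Q}. Then $dt=2iv(1-w)^{-2}dw$, and
\[
1+\xi t=\frac{1-\eps w}{1-w},\qquad
\frac t{1+\xi t}=\frac{2ivw}{1-\eps w},\qquad
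\frac{6\xi}{\pi i(1+\xi t)}=\frac3{\pi v}\Bigl(\frac{\eps(1-w)^2}{1-\eps w}-(1-w)\Bigr).
\]
As $\kappa+2n-2=2k-2$, we obtain
\[
Q_\tau(\eps,\mu)=2iv\Res_{w=0}\ \frac{f_\tau(w)}{(1-\eps w)^{\kappa}}
\Bigl(\mathcal E_\tau(w)+\frac{3\eps}{\pi v(1-\eps w)}\Bigr)^{n}
\exp\Bigl(\frac{4\pi\mu vw}{1-\eps w}\Bigr).
\]
Expanding the $n$th power and the exponential gives
\[
Q_\tau(\eps,\mu)=2iv\sum_{s=0}^n\sum_{r\ge0}\binom ns\Bigl(\frac{3\eps}{\pi v}\Bigr)^s
\frac{(4\pi\mu v)^r}{r!}
\Res_{w=0}\frac{w^r\,\mathcal E_\tau(w)^{n-s}f_\tau(w)}{(1-\eps w)^{\kappa+s+r}}.
\]
The coefficient of $\eps^{j-s}$ in $(1-\eps w)^{-\kappa-s-r}$ is
$\binom{\kappa+j+r-1}{j-s}w^{j-s}$. Reading off $q_{\tau,j,r}$ and using \eqref{Aq} proves the
first formula.

For $n=0$ and $p=j+r$, this formula says that
\[
A_{\tau,j,r}=a_{\tau,p}\,\frac{(2k+p-1)!}{(2k+p-1-j)!}\binom pj .
\]
Comparing \eqref{main} with \eqref{RH} proves the second formula for large $y$. Both sides are
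meromorphic in $z$, so it holds on all of $\HH$.
\end{proof}

\begin{example}
Suppose that $P\subseteq\{i,\rho\}$ and that the poles of $f$ are simple. At these two points
$E_2(\tau)=3/(\pi v)$, by (F1) applied to the stabilizer. So \eqref{Q} reduces to
$Q_\tau=\bigl(3\eps/(\pi v)\bigr)^n\Res_{z=\tau}f$, and
\[
E_2(z)^nf(z)=-2\pi i\Bigl(\frac3\pi\Bigr)^n\sum_{\tau\in P}
\Bigl(\Res_{\tau}f\Bigr)F_{2k,n,0}(\tau,z).
\]
Ramanujan's differential equations give $E_6'(i)=-\pi iE_4(i)^2$ and
$E_4'(\rho)=-\frac{2\pi i}3E_6(\rho)$. Since $E_{10}=E_4E_6$, we get, for $0\le n\le4$ and $y>1$,
\[
\frac{E_2(z)^n}{E_{10}(z)}=\Bigl(\frac3\pi\Bigr)^n
\left(\frac{2F_{12,n,0}(i,z)}{E_4(i)^3}+\frac{3F_{12,n,0}(\rho,z)}{E_6(\rho)^2}\right).
\]
This is \cite[Theorem 1.3]{BK}, except that the constants $2$ and $3$ are printed there as $4$
and $6$. As a check, take $n=0$ and $m=1$. The two ideals of norm $1$ contribute
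$2e^{2\pi}/E_4(i)^3-3e^{\pi\sqrt3}/E_6(\rho)^2\approx263.8$, and indeed
$1/E_{10}=1+264q+\cdots$.
\end{example}

\end{document}
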